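\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The degree bound for the Dixmier conjecture]{A short proof of the degree bound for possible counterexamples to the Dixmier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui proved that if $[Q,P]=1$ and $P,Q$ do not generate the first Weyl algebra, then the greatest common divisor of their total degrees exceeds $15$. We give a short and self-contained proof. It rests on one numerical identity for the edge of the Newton polygon that crosses the diagonal.
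\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic zero. The first Weyl algebra $A_1$ is the $K$-algebra with generators $X,Y$ and the single relation $[Y,X]=1$. It is simple, and the monomials $X^iY^j$ form a basis of it. Total degrees are taken with respect to this basis.

Dixmier~\cite{D} asked whether every endomorphism of $A_1$ is bijective. A \emph{counterexample} is therefore a pair $(P,Q)$ of elements that satisfy $[Q,P]=1$ and do not generate $A_1$. The question for the higher Weyl algebras $A_n$ is stably equivalent to the Jacobian conjecture \cite{T,BK}, and Alp\"oge's recent example gives it a negative answer for $n\ge3$ (see the introduction of~\cite{KF}). For $n=1$, Zheglov~\cite{Z} has announced a positive answer. His long argument relies on results of~\cite{GGV1}, and we make no use of it.

Put
\[
B:=\inf\{\gcd(\deg P,\deg Q):(P,Q)\text{ is a counterexample}\},
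\]
where $\inf\emptyset=\infty$. The main theorem of Guccione, Guccione and Valqui~\cite{GGV1} is that $B>15$. The same bound for the plane Jacobian conjecture is due to Heitmann~\cite{H}, and it is reproved in~\cite{GGV2} along the lines of~\cite{GGV1}. Our purpose is to give a much shorter proof that $B>15$.

The general plan comes from~\cite{GGV1}: normalize a minimal counterexample, study the edge of its Newton polygon that crosses the diagonal, and cut that edge. The main tool is Joseph's element $F$ with $\{F,R\}=R$, where $R$ is a root of a leading term of $P$ \cite{J}. It is widely used in this subject (see also~\cite{ML}), and we include a proof of its existence. The simplifications are the following.
\begin{itemize}
\item[-] One of $P,Q$ always has weighted degree at least $1$. This makes their leading terms automatically proportional in the relevant directions. We do not need to show that neither total degree divides the other.
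\item[-] The alignment of the endpoints of $F$ and $R$, used in~\cite{GGV1}, is turned into the identity~\eqref{identity}. This identity replaces the table of thirteen cases in~\cite{GGV1}, and it also completes the exclusion of the exceptional corners.
\item[-] An edge is cut by one substitution inside $A_1[X^{-1}]$, and we only need to know its effect in a single direction. This replaces the algebras with fractional powers of $X$ and the eleven-part cutting result \cite[Proposition~5.3]{GGV1}.
\end{itemize}

Section~1 contains the basic facts on leading terms. In Section~2 we construct $F$ and derive the identity. In Section~3 we exclude the corners $(k-1,k)$, and in Section~4 we normalize a minimal counterexample. The bound is obtained in Section~5. The references attached to the statements indicate their origin, and no proof depends on them.

\section{Preliminaries}

This section introduces the directions in which the leading terms of $P$ and $Q$ are powers of a common element. It also describes the substitution that cuts an edge. In Sections~1--4 the field $K$ is algebraically closed.

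Let $A:=A_1[X^{-1}]$. It has the basis $X^iY^j$, with $i\in\mathbb Z$ and $j\ge0$, and
\begin{equation}\label{product}
X^iY^j\cdot X^kY^l=\sum_{s\ge0}s!\binom js\binom ks X^{i+k-s}Y^{j+l-s}.
\end{equation}
Let $L:=K[x^{\pm1},y]$, with the bracket $\{f,g\}:=f_yg_x-f_xg_y$.

A \emph{direction} is a rational number $t>-1$. For a nonzero $G=\sum\gamma_{ij}X^iY^j\in A$, let $\Supp(G)$ be the set of $(i,j)$ with $\gamma_{ij}\ne0$, and put
\[
v_t(G):=\max_{(i,j)\in\Supp(G)}(i+tj),\qquad
\ell_t(G):=\sum_{i+tj=v_t(G)}\gamma_{ij}x^iy^j\in L .
\]
Thus $v_1$ is the total degree. We use the same notation for elements of $L$, and we call $f\in L$ \emph{$t$-homogeneous} if $f=\ell_t(f)$. Such an $f$ can be written as
\[
f=x^ap(z),\qquad\text{where } z:=x^{-t}y,\quad a=v_t(f),\quad p\in K[z].
\]
The points of $\Supp(f)$ with the smallest and the largest second coordinate are the \emph{lower end} and the \emph{upper end} of $f$. The \emph{height} of a point $(i,j)$ is $j-i$, and the point is \emph{above the diagonal} if its height is positive. The exponent of $x^az^j$ has height $(1+t)j-a$, which increases with $j$. The chain rule gives
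\begin{equation}\label{bracket}
\{x^\alpha g(z),x^\beta h(z)\}=x^{\alpha+\beta-1-t}\,(\beta g'h-\alpha gh').
\end{equation}

\begin{lemma}[Compare with {\cite[Lemmas~2.4 and~2.7]{D}}]\label{leading}
Let $G,H\in A$ be nonzero. Then $\ell_t(GH)=\ell_t(G)\ell_t(H)$. Moreover, if $\{\ell_t(G),\ell_t(H)\}\ne0$, then this bracket equals $\ell_t([G,H])$, and $v_t([G,H])=v_t(G)+v_t(H)-(1+t)$.
\end{lemma}

\begin{proof}
Each increase of $s$ in~\eqref{product} lowers $v_t$ by $1+t>0$. The terms with $s=0$ give the product in $L$. In a commutator they cancel, and the terms with $s=1$ give the bracket.
\end{proof}

A \emph{Dixmier pair} is a pair $(P,Q)$ of elements of $A$ with $[Q,P]=1$. From now on $(P,Q)$ denotes such a pair. A direction $t$ is an \emph{edge} if $\ell_t(P)$ or $\ell_t(Q)$ is not a monomial. There are finitely many edges.

\begin{lemma}\label{one}
For every direction $t$ we have $\max\{v_t(P),v_t(Q)\}\ge1$.
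\end{lemma}

\begin{proof}
By~\eqref{product}, $A$ is graded by height, and its component of height zero is the commutative algebra $K[XY]$. If neither support had a point of negative height, then the component of height zero of $[Q,P]$ would vanish. So one of the supports contains a point $(i,j)$ with $i-j\ge1$. For this point $i+tj=(i-j)+(1+t)j\ge1$.
\end{proof}

\begin{definition}
A direction $t$ is \emph{regular} if $v_t(P)>0$, $v_t(Q)>0$ and $v_t(P)+v_t(Q)>1+t$. Its \emph{type} is the pair $(m,n)$ of coprime positive integers with $m/n=v_t(P)/v_t(Q)$.
\end{definition}

Let $t$ be regular of type $(m,n)$. Since $v_t([Q,P])=0$, Lemma~\ref{leading} gives $\{\ell_t(Q),\ell_t(P)\}=0$. By~\eqref{bracket}, the quotient $\ell_t(P)^n/\ell_t(Q)^m$ is then constant. Unique factorization yields a $t$-homogeneous $R_t\in L$ such that
\[
\ell_t(P)=R_t^m\qquad\text{and}\qquad\ell_t(Q)\in K^\times R_t^n.
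\]
If $P\in A_1$, then $R_t\in K[x,y]$. Write $R_t=x^ap(z)$, so that $a>0$. We define the \emph{excess} of $\lambda\in K$ as
\[
e(\lambda):=(1+t)\ord_\lambda p-a,
\]
where $\ord_\lambda$ is the order of vanishing at $\lambda$. The lower end of $R_t$ has height $e(0)$, and the upper end has height $(1+t)\deg p-a$.

\begin{lemma}\label{descent}
Let $t$ be regular of type $(m,n)$, and let $(i,j)$ be the lower end of $R_t$.
\begin{enumerate}
\item Let $t'<t$ be a direction such that no edge lies strictly between $t'$ and $t$. Then $v_{t'}(P)=m(i+t'j)$ and $v_{t'}(Q)=n(i+t'j)$. If $t'\le0$, or if $v_{t'}(P)+v_{t'}(Q)>1+t'$, then $t'$ is regular of type $(m,n)$ and $(i,j)$ is the upper end of $R_{t'}$.
\item If $(i,j)$ is above the diagonal, then there is an edge smaller than $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As a function of the direction, the degree of $P$ is piecewise linear. Its left and right slopes are the second coordinates of the lower and upper ends of the leading term. It is linear on $[t',t]$, so the lower end $m(i,j)$ of $\ell_t(P)$ is the upper end of $\ell_{t'}(P)$. Likewise $n(i,j)$ is the upper end of $\ell_{t'}(Q)$. This gives the two formulas. By Lemma~\ref{one}, one of these two degrees is at least $1$. Hence both are positive and their sum exceeds $1$. If $t'\le0$, the sum therefore exceeds $1+t'$. The assertion follows.

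(2) Otherwise the proof of~(1) gives $i+t'j>0$ for all directions $t'<t$. Letting $t'$ tend to $-1$, we get $i\ge j$.
\end{proof}

\begin{lemma}\label{cut}
Let $t$ be regular of type $(m,n)$, with $R_t=x^ap(z)$, and let $\lambda\in K$. Let $c\ge1$ be the denominator of $t$, and put $t^*:=c(1+t)-1$. The formulas
\[
\varphi(X):=X^c,\qquad\varphi(Y):=c^{-1}X^{1-c}Y+\lambda X^{ct}
\]
define an endomorphism of $A$. For the Dixmier pair $(\varphi(P),\varphi(Q))$ the direction $t^*$ is regular of type $(m,n)$, and
\[
R_{t^*}=x^{ca}\,p(\lambda+c^{-1}x^{-t^*}y).
\]
The lower end of $R_{t^*}$ has second coordinate $\ord_\lambda p$ and height $c\,e(\lambda)$.
\end{lemma}

\begin{proof}
We have $[\varphi(Y),\varphi(X)]=1$, and $\varphi(X)$ is invertible, so $\varphi$ is well defined. By Lemma~\ref{leading},
\[
\ell_{t^*}\bigl(\varphi(X^iY^j)\bigr)=x^{c(i+tj)}(\lambda+c^{-1}x^{-t^*}y)^j .
\]
So $\varphi$ turns a leading term $x^\alpha g(z)$ into $x^{c\alpha}g(\lambda+c^{-1}x^{-t^*}y)$. Since $1+t^*=c(1+t)$, all the assertions follow.
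\end{proof}

We say that the new pair is obtained by \emph{cutting $t$ at $\lambda$}. If $t$ is a nonnegative integer, then $t^*=t$ and $\varphi$ restricts to the automorphism $X\mapsto X$, $Y\mapsto Y+\lambda X^t$ of $A_1$.

\section{Roots of the leading terms}

Here we construct Joseph's element and read off what it says about the roots of $p$. Throughout the section, $t$ is a regular direction of type $(m,n)$, and we write $R_t=x^ap(z)$ and $N:=\deg p$.

\begin{lemma}[Joseph~\cite{J}; the dimension count follows {\cite[Lemma~2.2]{GGV2}}]\label{joseph}
If $N\ge1$, then there is a quotient $F$ of two $t$-homogeneous elements of $L$ such that $v_t(F)=1+t$ and $\{F,R_t\}=R_t$.
\end{lemma}

\begin{proof}
Put $f:=\ell_t(P)=R_t^m$, and let $S$ be the subalgebra generated by $P$ and $Q$. Since $A_1$ is simple, the products $P^iQ^j$ form a basis of $S$.

We claim that $\{\ell_t(G),f\}\ne0$ for some $G\in S$. Suppose not. If $G\in S$ is nonzero and $\ell_t(G)=x^\alpha g(z)$, then~\eqref{bracket} gives $ag'/g=\alpha p'/p$. Hence $\alpha$ determines $g$ up to a scalar. Also $\alpha=a\deg g/N\ge0$. It follows that the dimension of a finite-dimensional subspace of $S$ is at most the number of values that $v_t$ takes on its nonzero elements. The span of the $P^iQ^j$ with $0\le i,j\le s$ has dimension $(s+1)^2$. But the values of $v_t$ on it belong to the discrete group $\mathbb Z+t\mathbb Z$ and lie between $0$ and $s(v_t(P)+v_t(Q))$. For large $s$ this is a contradiction.

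Take $G_0\in S$ as in the claim, and put $G_{i+1}:=[G_i,P]$. Since $[P^iQ^j,P]=jP^iQ^{j-1}$, this sequence is eventually zero. By Lemma~\ref{leading}, as long as $\{\ell_t(G_i),f\}$ is nonzero, it equals $\ell_t(G_{i+1})$. So for some $i$ the elements $g:=\ell_t(G_i)$ and $g_1:=\{g,f\}$ satisfy $g_1\ne0$ and $\{g_1,f\}=0$. Then $F:=mgf/g_1$ has degree $1+t$ and satisfies $\{F,f\}=mf$. Since $f=R_t^m$, this means that $\{F,R_t\}=R_t$.
\end{proof}

\begin{proposition}[Compare with {\cite[Theorem~4.1 and Corollary~4.4]{GGV1}}]\label{roots}
Let $\nu$ be the number of distinct roots of $p$.
\begin{enumerate}
\item $e(\lambda)\ne0$ for every $\lambda\in K$. In particular, the lower end of $R_t$ is not on the diagonal.
\item If $\nu\ge2$, then $M:=(1+t)N/a$ is an integer, $M\ge\nu$ and $t(M-1)\in\mathbb Z$.
\item If $\nu=1$ and $t$ is an edge, then the root of $p$ is nonzero and $t\in\mathbb Z$.
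\item If the upper end of $R_t$ is above the diagonal, then some root of $p$ has positive excess.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything is trivial if $N=0$, so let $N\ge1$. Write the element of Lemma~\ref{joseph} as $F=x^{1+t}q(z)$, with $q\in K(z)$. By~\eqref{bracket}, the equation $\{F,R_t\}=R_t$ reads
\begin{equation}\label{ode}
\frac1q=a\,\frac{q'}q-(1+t)\,\frac{p'}p .
\end{equation}
The right side has at most a simple pole at $\lambda\in K$, with residue $a\ord_\lambda q-(1+t)\ord_\lambda p$. If $\ord_\lambda q\le0$, then the left side has no pole at $\lambda$. So the residue vanishes, which forces $\ord_\lambda q=\ord_\lambda p=0$. Hence $q$ is a polynomial that vanishes at every root of $p$.

(1) At a root $\lambda$ of $q$ the left side of~\eqref{ode} has a pole. So this root is simple, and the residue $-e(\lambda)$ is nonzero. At any other point $e(\lambda)=-a\ne0$.

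(2) We have $\deg q\ge\nu\ge2$. Comparing the coefficients of $1/z$ in the expansions of~\eqref{ode} at infinity, we get $0=a\deg q-(1+t)N$. Thus $\deg q=M$. The term of $F$ of highest degree in $y$ is a scalar multiple of $x^{1+t-tM}y^M$. Since $F$ is a quotient of elements of $L$, the exponent $1+t-tM$ is an integer.

(3) We have $p=\gamma(z-\lambda)^N$, and $\lambda\ne0$ because $R_t$ is not a monomial. So both $x^a$ and $x^{a-t}y$ occur in $R_t\in L$.

(4) If $\nu=1$, the excess of the root is the height of the upper end. If $\nu\ge2$, the excesses of the roots add up to $(1+t)N-\nu a=(M-\nu)a\ge0$, and none of them is zero.
\end{proof}

We say that $R_t$ \emph{crosses the diagonal} if its upper end is above the diagonal and its lower end is not.

\begin{proposition}\label{crossing}
Let $t=-b/c$, where $0<b<c$ are coprime integers, and assume that $R_t$ crosses the diagonal. Write
\[
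R_t=x^ry^{r-d}\,h(x^by^c),\qquad\text{with $h$ a polynomial and $h(0)\ne0$,}
\]
and let $(u,w)$ be the upper end of $R_t$. Then $1\le d\le r$, and there is an integer $\mu\ge1$ such that $h$ has at most $\mu$ distinct roots and
\begin{equation}\label{identity}
w-u=\mu ca=\mu\bigl((c-b)r+bd\bigr).
\end{equation}
In particular, $w-u\ge c\ge2$.
\end{proposition}

\begin{proof}
The lower end is $(r,r-d)$. Hence $d\le r$, and $d\ge1$ by Proposition~\ref{roots}(1). We have $ca=cr-b(r-d)=(c-b)r+bd$ and $p(z)=z^{r-d}h(z^c)$. The polynomial $h$ is not constant, and each of its roots gives $c\ge2$ distinct roots of $p$. By Proposition~\ref{roots}(2), $M=1+c\mu$ for some integer $\mu$. The number of distinct roots of $h$ is at most $M/c=\mu+1/c$, hence at most $\mu$. In particular $\mu\ge1$. Finally, $w-u=(1+t)N-a=(M-1)a=\mu ca$.
\end{proof}

\section{Excluding the corners of height one}

The following result disposes of the only small solutions of~\eqref{identity}. It plays the role of \cite[Proposition~5.6]{GGV1}.

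\begin{proposition}\label{corner}
Let $t\ge0$ be an integer which is a regular direction of a Dixmier pair. Then the lower end of $R_t$ is not of the form $(k-1,k)$ with $k\ge2$.
\end{proposition}

\begin{proof}
Among all Dixmier pairs and integers $t\ge0$ for which this fails, choose one with $t$ minimal. By Lemma~\ref{descent}(2) there is a largest edge $t'<t$. Put $a':=k(1+t')-1$. If $t'\ge0$, then $a'\ge1+t'$, and so $v_{t'}(P)+v_{t'}(Q)\ge2a'>1+t'$. Thus, whatever the sign of $t'$, Lemma~\ref{descent}(1) shows that $t'$ is regular and that the upper end of $R_{t'}$ is $(k-1,k)$.

Suppose that $t'<0$. Since $R_{t'}$ is not a monomial and its upper end has height $1$, it crosses the diagonal. This contradicts the last assertion of Proposition~\ref{crossing}.

Hence $t'\ge0$. Write $R_{t'}=x^{a'}p(x^{-t'}y)$, so that $\deg p=k$. By Proposition~\ref{roots}(4), $p$ has a root $\lambda$ with
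\[
\ord_\lambda p>\frac{a'}{1+t'}=k-\frac1{1+t'}\ge k-1 .
\]
So $\lambda$ is the only root of $p$, it has multiplicity $k$, and $e(\lambda)=1$. By Proposition~\ref{roots}(3), $t'$ is an integer. Cutting $t'$ at $\lambda$ gives a Dixmier pair for which $t'$ is regular and $R_{t'}$ has lower end $(k-1,k)$. This contradicts the minimality of $t$.
\end{proof}

\section{Normalizing minimal pairs}

A \emph{minimal pair} is a counterexample with $\gcd(\deg P,\deg Q)=B$. In this section we find one for which $R_0$ lies entirely above the diagonal. Automorphisms of $A_1$ carry counterexamples to counterexamples. Besides cuts, we will use the automorphism $\tau$ given by $X\mapsto Y$, $Y\mapsto-X$. It preserves total degrees, and Lemma~\ref{leading} gives
\begin{equation}\label{swap}
\ell_{1/t}(\tau(G))=\ell_t(G)(y,-x)\qquad\text{for $t>0$ and nonzero $G\in A_1$.}
\end{equation}

\begin{lemma}\label{allregular}
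If $(P,Q)$ is a counterexample, then all directions are regular and have the same type $(m,n)$. In particular, $\deg P=m\gcd(\deg P,\deg Q)$.
\end{lemma}

\begin{proof}
Suppose that $Q\in K[Y]$. Then $Q$ is not constant, and $\ell_0(P)=x^ig(y)$ with $i\ge1$. The bracket $\{\ell_0(Q),\ell_0(P)\}=ix^{i-1}Q'(y)g(y)$ is nonzero, so it equals $1$ by Lemma~\ref{leading}. Hence $\deg Q=1$ and $P\in K^\times X+K[Y]$. But then $P$ and $Q$ generate $A_1$, a contradiction. Using $\tau$ and the pair $(Q,-P)$, we conclude that neither $P$ nor $Q$ belongs to $K[X]\cup K[Y]$.

Consequently, for $t\ge0$, both $v_t(P)$ and $v_t(Q)$ are at least $\max\{1,t\}$. So their sum exceeds $1+t$, unless $t=1$ and $\deg P=\deg Q=1$. In that case $P$ and $Q$ would again generate $A_1$. Thus every $t\ge0$ is regular. The lemma follows by applying Lemma~\ref{descent}(1) downwards across the finitely many edges.
\end{proof}

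\begin{proposition}[Compare with {\cite[Proposition~6.9 and Corollary~6.11]{GGV1}}]\label{normal}
If $B<\infty$, then there is a minimal pair for which the lower end of $R_0$ is above the diagonal.
\end{proposition}

\begin{proof}
We first show that a minimal pair has no edge in $(0,1)\cup(1,\infty)$. By~\eqref{swap} it is enough to rule out an edge $t>1$. Write $R_t=x^ap(z)$ and $N:=\deg p\ge1$. Since $R_t\in K[x,y]$, we have $a\ge tN$, and so $(1+t)N/a<2$. By Proposition~\ref{roots}(2) and~(3), $t$ is an integer and $p=\gamma(z-\lambda)^N$ with $\lambda\ne0$. Hence $(ma,0)\in\Supp(P)$, which gives $ma\le\deg P=mB$.

Cutting $t$ at $\lambda$ gives a counterexample $(P_1,Q_1)$ of the same type $(m,n)$, with $\ell_t(P_1)=\gamma^mx^{ma}z^{mN}$. So every $(i,j)\in\Supp(P_1)$ satisfies $i+tj\le ma$ and differs from $(ma,0)$. Since $t>1$, it follows that $\deg P_1<ma\le mB$. By Lemma~\ref{allregular}, $\gcd(\deg P_1,\deg Q_1)<B$, which is absurd.

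Now take any minimal pair. The lower end of $R_1$ is not on the diagonal, by Proposition~\ref{roots}(1). Applying $\tau$ if it has negative height, we may assume that the upper end of $R_1$ is above the diagonal. Cut the direction $1$ at a root of positive excess, which exists by Proposition~\ref{roots}(4). This preserves total degrees, and it puts the lower end of $R_1$ above the diagonal. The new pair is minimal, so it has no edge in $(0,1)$. Hence that point is the upper end of $R_0$. Finally, cut the direction $0$ at a root of positive excess. This again preserves total degrees, and it puts the lower end of $R_0$ above the diagonal.
\end{proof}

\section{Computing the lower bound}

It remains to apply the identity~\eqref{identity} to a normalized minimal pair.

\begin{theorem}[{\cite[Corollary~7.4]{GGV1}}]\label{main}
Over every field $K$ of characteristic zero we have $B>15$.
\end{theorem}

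\begin{proof}
Extending scalars preserves both total degrees and the failure to generate $A_1$. So we may assume that $K$ is algebraically closed. Suppose that $B\le15$, and take a minimal pair as in Proposition~\ref{normal}.

Start at the direction $0$ and go down through the edges. By Lemma~\ref{descent}, as long as the lower end is above the diagonal there is a next edge, and it has that point as its upper end. Since there are finitely many edges, we reach a direction $t=-b/c<0$ for which $R_t$ crosses the diagonal. We use the notation of Proposition~\ref{crossing} and put $k:=\deg h$. Then $(u,w)=(r+kb,\,r-d+kc)$, and~\eqref{identity} can be written in either of the forms
\begin{equation}\label{final}
k(c-b)-\mu ca=d,\qquad (k-\mu r)(c-b)=d(1+\mu b).
\end{equation}
The second one shows that $k>\mu r\ge\mu d$. Since $m(u,w)\in\Supp(P)$ and $\deg P=mB$, we also have
\begin{equation}\label{size}
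15\ge u+w=2r-d+k(b+c)>k(b+c).
\end{equation}

Assume first that $\mu d\ge2$. Then $k\ge3$, so~\eqref{size} forces $b+c\le4$. That is, $b=1$ and $c\in\{2,3\}$. By~\eqref{final},
\[
k=\mu r+\frac{d+\mu d}{c-1}\ge2+\frac3{c-1}.
\]
Hence $k\ge5$ if $c=2$, and $k\ge4$ if $c=3$. In both cases $k(b+c)\ge15$, contrary to~\eqref{size}.

Therefore $\mu=d=1$. Then $k\ge2$ and $h$ has a single root, so $p(z)=z^{r-1}h(z^c)$ has a nonzero root $\lambda$ of multiplicity $k$. By~\eqref{final},
\[
c\,e(\lambda)=k(c-b)-ca=1 .
\]
Cut $t$ at $\lambda$. By Lemma~\ref{cut} we obtain a Dixmier pair for which the integer $t^*=c-b-1\ge0$ is a regular direction and $R_{t^*}$ has lower end $(k-1,k)$. This contradicts Proposition~\ref{corner}.
\end{proof}

\begin{remark}
The values $(b,c,\mu,d,r,k)=(1,4,2,1,1,3)$ satisfy~\eqref{identity} and give $(u,w)=(4,12)$. This is the corner with $u+w=16$ that appears in~\cite{H} and~\cite{GGV2}, so a better bound would need a further argument.
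\end{remark}

\begin{thebibliography}{GGV2}

\bibitem[BK]{BK} A. Belov-Kanel and M. Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. \textbf{7} (2007), 209--218.

\bibitem[D]{D} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem[GGV1]{GGV1} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{The Dixmier conjecture and the shape of possible counterexamples}, J. Algebra \textbf{399} (2014), 581--633; arXiv:1111.6100.

\bibitem[GGV2]{GGV2} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{On the shape of possible counterexamples to the Jacobian Conjecture}, J. Algebra \textbf{471} (2017), 13--74; arXiv:1401.1784.

\bibitem[H]{H} R. Heitmann, \emph{On the Jacobian conjecture}, J. Pure Appl. Algebra \textbf{64} (1990), 35--72.

\bibitem[J]{J} A. Joseph, \emph{The Weyl algebra---semisimple and nilpotent elements}, Amer. J. Math. \textbf{97} (1975), 597--615.

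\bibitem[KF]{KF} A. Kanel-Belov and T. Fedorov, \emph{The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

\bibitem[ML]{ML} L. Makar-Limanov, \emph{On the Newton polygon of a Jacobian mate}, in: Automorphisms in Birational and Affine Geometry, Springer, 2014.

\bibitem[T]{T} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005), 435--452.

\bibitem[Z]{Z} A. Zheglov, \emph{The Conjecture of Dixmier for the first Weyl algebra is true}, arXiv:2410.06959.

\end{thebibliography}

\end{document}
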